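\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
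\newcommand{\Sf}{\mathfrak{S}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title{Smashing subcategories with a silting generator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the localising subcategories of the derived category of an arbitrary dg ring that are generated by a partial silting object. The result rests on a bijection between partial silting objects and certain t-structures with locally finitely generated heart over the opposite ring. Compact generation, known to be sufficient over non-positive dg rings, turns out not to be necessary: a non-zero smashing subcategory can have a silting object and no non-zero compact object. For valuation domains we determine explicitly which smashing subcategories have a silting object.
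\end{abstract}
\maketitle

\section{Introduction}
A localising subcategory of a derived category is smashing when the corresponding localisation commutes with coproducts. Any set of compact objects generates such a subcategory, but Keller \cite{Ke} found one that has no non-zero compact object at all. It is therefore natural to look for other kinds of generators. Angeleri H\"ugel, Marks and Vit\'oria \cite{AMV} proposed partial silting objects, that is, objects $T$ for which $T^{\perp_{>0}}$ contains $T$ and is closed under coproducts. Each of these generates a smashing subcategory, and the main theorem of \cite{AMV} says that, over a non-positive dg ring, all compactly generated localising subcategories arise in this way. Which other smashing subcategories do so was left open. In particular, the authors ask at the end of their paper whether a smashing subcategory with a silting object must be compactly generated.

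\smallskip

We replace their sufficient condition by a necessary and sufficient one, valid over every dg ring $R$. Call a sequence $C_0\to C_1\to\cdots$ of compact objects a \emph{telescope}. For a set $\Sf$ of telescopes, define $\Sf^{\perp_{>0}}$ and $\Sf^{\perp_\Z}$ as for a set of objects, asking that the relevant towers of Hom-groups be pro-zero. The set $\Sf$ is \emph{Mittag-Leffler} if, on $\Sf^{\perp_{>0}}$, the images in the towers of degree zero stabilise at once (Definition \ref{def ML}). For a class $\A$ of left dg modules, let $\A^\vee$ consist of the $Y$ in $\D(R)$ such that $Y\otimes^{\mathbf L}_RN$ has no positive cohomology for any $N$ in $\A$.\\

\noindent{\bf Theorem A.} {\em Let $R$ be a dg ring. The following are equivalent for a localising subcategory $\Lc$ of $\D(R)$.
\begin{enumerate}
\item $\Lc=\Loc(T)$ for a partial silting object $T$.
\item $\Lc={}^\perp(\Sf^{\perp_\Z})$ for a Mittag-Leffler set of telescopes $\Sf$ such that $\Sf^{\perp_{>0}}$ generates $\D(R)$.
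\item $\Lc={}^\perp\{Y\mid Y\otimes^{\mathbf L}_R\A=0\}$ for a homotopically smashing t-structure $(\A,\B)$ in $\D(R^{\op})$ such that the heart is locally finitely generated and $\A^\vee$ generates $\D(R)$.
\end{enumerate}}
\medskip

In fact, the t-structures in (3) classify partial silting objects up to equivalence (Theorem \ref{bijection}). The theorem of \cite{AMV} is the case of constant telescopes. The following consequences show how much further one can go, and where one has to stop.\\

\noindent{\bf Theorem B.} {\em Let $R$ be a ring.
\begin{enumerate}
\item If $R\to Q$ is a ring epimorphism with $Q$ flat as a right $R$-module, then $\Ker(-\otimes^{\mathbf L}_RQ)$ is generated by a partial silting object. This kernel can be non-zero and contain no non-zero compact object.
\item If $R$ is commutative, a localising subcategory of $\D(R)$ is compactly generated if and only if it is generated by a partial silting object $T$ with $R\in T^{\perp_{>0}}$.
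\item If $R$ is a valuation domain, every smashing subcategory of $\D(R)$ is generated by a partial silting object if and only if every non-zero idempotent prime of $R$ is a union of strictly smaller primes.
\end{enumerate}}
\medskip

Thus the question of \cite{AMV} has a negative answer, both for a module $T$ of projective dimension one and over a commutative ring. On the other hand, Keller's subcategory has no silting object. Part (3) comes from a criterion for each individual smashing subcategory (Theorem \ref{valuation}). We also obtain a silting object that is not of finite type, which cannot happen for bounded silting complexes by \cite{MV}.

\smallskip

Several ideas are borrowed from earlier work. Describing smashing subcategories by maps between compact objects is due to Krause \cite{Kr}. The use of Mittag-Leffler conditions in tilting theory goes back to Bazzoni and Herbera \cite{BHe}; we adapt an argument of \v{S}aroch and \v{S}\v{t}ov\'i\v{c}ek \cite{SaS} and apply a theorem of \v{S}aroch \cite{Sa}. For compactly generated torsion pairs, the passage to the opposite ring is due to \v{S}\v{t}ov\'i\v{c}ek and Posp\'i\v{s}il \cite{SP}. Angeleri H\"ugel and Hrbek \cite{AH} developed it into a silting-cosilting duality, and in this case the hearts are locally finitely presented by Saor\'in and \v{S}\v{t}ov\'i\v{c}ek \cite{SS2}. The main new point is that local finite generation of the heart is exactly what is needed for the duality to work without compact generation. For valuation domains we rely on the classification of smashing subcategories by Bazzoni and \v{S}\v{t}ov\'i\v{c}ek \cite{BS}; the related definable coaisles are classified in \cite{BHr}.

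\smallskip

Section 2 collects the background. Theorem A is proved in Section 3. Section 4 contains the applications and the examples, including Theorem B.

\section{Preliminaries}
Unless stated otherwise, $R$ is an arbitrary dg ring. We write $\D(R)$ and $\D(R^{\op})$ for the derived categories of right and of left dg modules, and $\otimes$ for $\otimes_R^{\mathbf L}$. Our terminology on torsion pairs is that of \cite{AMV}, whose results we quote with the numbering of the arXiv version. For a class $\Sigma$ and a set of integers $I$, the class $\Sigma^{\perp_I}$ consists of the $Y$ with $\Hom(\Sigma,Y[k])=0$ for all $k\in I$. A subcategory is \textbf{suspended} if it is closed under extensions and positive shifts, and \textbf{cocomplete} if it is closed under coproducts. We write $\Loc(\Sigma)$ for the smallest localising subcategory containing $\Sigma$, and say that $\Sigma$ \textbf{generates} it.

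\subsection{Colimits and duality}
Colimits in derived categories are homotopy colimits, formed in the usual stable $\infty$-categorical enhancement. Every object is a directed colimit of compact objects, $\Hom(C,-)$ commutes with directed colimits if $C$ is compact, and a cocomplete suspended subcategory is closed under all colimits.

Put $C^*=\mathbf{R}\!\Hom_R(C,R)$ for compact $C$, and $Y^+=\Hom_\Z(Y,\mathbb{Q}/\Z)$ for arbitrary $Y$. For $C,Y\in\D(R)$ with $C$ compact and $N\in\D(R^{\op})$, there are natural isomorphisms
\begin{gather}
\Hom(C,Y[k])\cong H^k(Y\otimes C^*),\qquad \Hom(Y,N^+[-k])\cong H^k(Y\otimes N)^+\cong\Hom(N,Y^+[-k]),\label{adj}\\
\Hom(C,Y[k])^+\cong\Hom(C^*,Y^+[-k]),\label{dual}
\end{gather}
and likewise with the sides exchanged. A subcategory is \textbf{definable} if it has the form $\{Y\mid \Hom(f,Y)=0\text{ for all }f\in\Phi\}$ for a set $\Phi$ of maps between compact objects. By \eqref{dual}, it then contains $Y$ if and only if it contains $Y^{++}$.

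A tower $A_0\leftarrow A_1\leftarrow\cdots$ of modules is \textbf{pro-zero} if for every $n$ some map $A_l\to A_n$ vanishes. It is \textbf{Mittag-Leffler} if for every $n$ the images of these maps stabilise. Two towers are \textbf{interleaved} if, after passing to subsequences, there are maps $A'_{n+1}\to A_n\to A'_n$ whose consecutive composites are the transition maps. Interleaving preserves both properties, as well as $\lim$ and $\lim^1$. A Mittag-Leffler tower is interleaved with the tower of its stable images, in which all maps are surjective.

\subsection{Partial silting objects}
An object $T$ of $\D(R)$ is \textbf{partial silting} if $T^{\perp_{>0}}$ is cocomplete and contains $T$; see \cite[Remark 3.2]{AMV}. It is \textbf{silting} if moreover $T^{\perp_\Z}=0$. Two partial silting objects are \textbf{equivalent} if each is a summand of a coproduct of copies of the other. By \cite[Proposition 3.5]{AMV}, $T$ is partial silting if and only if $\Loc(T)$ is smashing and $T$ is a silting object of the category $\Loc(T)$. Conversely, a silting object of a smashing subcategory generates that subcategory \cite[Remark 3.6]{AMV}. Note that $\Loc(T)={}^\perp(T^{\perp_\Z})$ and $T^{\perp_\Z}=\bigcap_n T^{\perp_{>0}}[n]$.

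\begin{proposition}\label{AMV}
\hfill
\begin{enumerate}
\item If $T$ is partial silting, then $T^{\perp_{>0}}$ generates $\D(R)$ and determines $T$ up to equivalence.
\item Let $\Sigma$ be a set of objects such that $\V=\Sigma^{\perp_{>0}}$ is cocomplete and generates $\D(R)$. Then $\V=T^{\perp_{>0}}$ for a partial silting object $T$, and $\Loc(T)=\Loc(\Sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite[Theorem 3.9]{AMV}, the assignment $T\mapsto T^{\perp_{>0}}$ is a bijection from equivalence classes of partial silting objects to the suspended classes $\V$ with the following properties: $({}^\perp\V,\V)$ is a torsion pair generated by a set, $(\V,\V^\perp)$ is a t-structure, and $\bigcap_n\V^\perp[n]=0$. The proof given there also shows that $\Loc(T^{\perp_{>0}})=\D(R)$. This gives (1).

For (2), the small object argument shows that any set of objects of $\D(R)$ generates a torsion pair \cite[Corollary 3.5]{SS1}. So $({}^\perp\V,\V)$ is a co-t-structure. In a category with Brown representability, a co-t-structure with cocomplete right class $\V$ has an adjacent t-structure $(\V,\V^\perp)$ \cite[Theorem 3.1.2]{Bo}. Finally, $\bigcap_n\V^\perp[n]=\Loc(\V)^\perp=0$. Hence $T$ exists, and $T^{\perp_\Z}=\Sigma^{\perp_\Z}$ gives $\Loc(T)=\Loc(\Sigma)$.
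\end{proof}

\subsection{Homotopically smashing t-structures}
Let $(\A,\B)$ be a t-structure in $\D(R^{\op})$, so that $\B=\A^\perp$. We denote its heart by $\G=\A\cap\B[1]$, the truncation onto $\A$ by $a$, and the cohomological functor to $\G$ by $h$. The t-structure is \textbf{homotopically smashing} if $\B$ is closed under directed colimits. In this case $a$ and $h$ commute with directed colimits, and $\G$ is a Grothendieck category whose directed colimits are computed in $\D(R^{\op})$; see \cite{SSV}.

Every definable subcategory $\B$ closed under extensions and negative shifts is the coaisle of such a t-structure; see \cite[Lemma 4.8]{AMV2}. (Indeed, $\B$ is closed under limits and filtered colimits, hence reflective by \cite{RS}, and \cite[Proposition 1.2.1.16]{Lu} applies.)

An object of $\G$ is \textbf{finitely generated} if it is not a directed union of proper subobjects. Such objects are closed under quotients and extensions. The category $\G$ is \textbf{locally finitely generated} if every object is the union of its finitely generated subobjects. We put
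$$\A^\vee=\{Y\in\D(R)\mid H^k(Y\otimes N)=0\text{ for all }N\in\A\text{ and }k>0\}.$$
This class is cocomplete and suspended, and by \eqref{adj} it equals $\{Y\mid Y^+\in\B[1]\}$. A map between compact objects will be called an \textbf{$\A$-map} if it factors through an object of $\A$. The following facts are standard; compare \cite{La}.

\begin{lemma}\label{hs}
Let $(\A,\B)$ be homotopically smashing.
\begin{enumerate}
\item If $N\in\A$ is a directed colimit of compact objects $D_i$, then $N\cong\colim aD_i$, and for every $i$ some transition map $D_i\to D_j$ is an $\A$-map.
\item The class $\B$ is definable.
\item If $N\to N'$ is a map in $\A$ such that $hN\to hN'$ is an epimorphism, then its fibre lies in $\A$. Hence $H^0(Y\otimes N)\to H^0(Y\otimes N')$ is surjective for all $Y\in\A^\vee$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $N=aN\cong\colim aD_j$, so $D_i\to N$ factors through some $aD_j$. After enlarging $j$, the composite $D_i\to aD_j\to D_j$ is the transition map.

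(2) Clearly $\Hom(\varphi,\B)=0$ for every $\A$-map $\varphi$. Conversely, suppose that $\Hom(\varphi,N)=0$ for all $\A$-maps. By (1), every map $D\to aN$ with $D$ compact factors as $D\to D'\to aN$ through an $\A$-map. So every such map vanishes in $N$, and thus lifts to the fibre of $aN\to N$, which lies in $\B$. Applying this to $D'\to aN$ shows that $D\to aN$ is zero. Hence $aN=0$.

(3) The fibre $F$ lies in $\A[-1]$, and $h(F[1])$ is the cokernel of $hN\to hN'$.
\end{proof}

\section{Partial silting objects and their dual t-structures}
We prove Theorem A by comparing three kinds of subcategories of $\D(R)$: those of the form $T^{\perp_{>0}}$, $\Sf^{\perp_{>0}}$ and $\A^\vee$.

\subsection{Mittag-Leffler sets of telescopes}

\begin{definition}\label{def ML}
A \textbf{telescope} is a sequence $S=(C_0\to C_1\to\cdots)$ of maps between compact objects of $\D(R)$. For a set $\Sf$ of telescopes and $I\subseteq\Z$, let $\Sf^{\perp_I}$ be the class of objects $Y$ such that the tower $\Hom(S,Y[k])$ is pro-zero for all $S\in\Sf$ and $k\in I$. We call $\Sf$ \textbf{Mittag-Leffler} if, for all $S\in\Sf$, $Y\in\Sf^{\perp_{>0}}$ and $n\geq0$, the groups $\Hom(C_{n+1},Y)$ and $\Hom(C_{n+2},Y)$ have the same image in $\Hom(C_n,Y)$.
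\end{definition}

A set of constant telescopes is Mittag-Leffler, and so is any union of Mittag-Leffler sets.

\begin{lemma}\label{ML basic}
Let $\Sf$ be Mittag-Leffler and $\V=\Sf^{\perp_{>0}}$. For $Y\in\V$, the image of $\Hom(C_l,Y)$ in $\Hom(C_n,Y)$ is independent of $l>n$. Moreover, $\V$ is suspended, and it is the definable class of all $Y$ with $\Hom(f,Y[k])=0$ for all transition maps $f$ in $\Sf$ and all $k>0$.
\end{lemma}

\begin{proof}
The first claim follows by induction on $l$. If the outer terms of a three-term exact sequence of towers are pro-zero, then so is the middle one. Hence $\V$ is suspended. For $Y\in\V$ and $k>0$, the first claim applies to $Y[k]$, so the pro-zero tower $\Hom(S,Y[k])$ has zero transition maps.
\end{proof}

The next lemma is a derived version of \cite[Lemma 4.2]{Sa}, which goes back to \cite{SaS}, and it has the same proof.

\begin{lemma}\label{stationary}
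Let $T$ be partial silting, and write $T$ as a directed colimit of compact objects $C_i$. For every $i$ there is $j\geq i$ such that $\Hom(C_j,Y)$ and $\Hom(T,Y)$ have the same image in $\Hom(C_i,Y)$ for all $Y\in T^{\perp_{>0}}$.
\end{lemma}

\begin{proof}
Put $\V=T^{\perp_{>0}}$. We may assume that $i$ is the least index. If the claim fails, choose for each $j$ a map $g_j\colon C_j\to Y_j$ with $Y_j\in\V$ whose restriction to $C_i$ does not factor through $T$. Let $P_j=\prod_{l\geq j}Y_l$ and $P_\infty=\colim P_j$. The diagram $(P_j)$ is the right Kan extension of the family $(Y_j)$. So the $g_j$ induce a map of diagrams $C_j\to P_j$, and hence a map $g\colon T\to P_\infty$.

The fibre of $P_i\to P_\infty$ is the colimit of the objects $\prod_{l\not\geq j}Y_l$, and therefore lies in $\V$. Since $\Hom(T,\V[1])=0$, the map $g$ lifts to $g'\colon T\to P_i$. The two maps $g'|_{C_i}$ and $(g_l|_{C_i})_l$ from $C_i$ to $P_i$ agree in $P_\infty$, hence in some $P_j$. Their $j$-th components show that $g_j|_{C_i}$ factors through $T$, a contradiction.
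\end{proof}

\begin{proposition}\label{T to ML}
If $T$ is partial silting, then $T^{\perp_{>0}}=\Sf^{\perp_{>0}}$ for a Mittag-Leffler set of telescopes $\Sf$. In particular, $T^{\perp_{>0}}$ is definable.
\end{proposition}

\begin{proof}
Put $\V=T^{\perp_{>0}}$. For each $i$ choose $j(i)$ as in Lemma \ref{stationary}, and let $\Sf$ consist of the telescopes $C_i\to C_{j(i)}\to C_{j(j(i))}\to\cdots$. By that lemma, $\V\subseteq\Sf^{\perp_{>0}}$ and the condition on images in Definition \ref{def ML} holds for $Y\in\V$. It remains to show that $\Sf^{\perp_{>0}}\subseteq\V$.

Let $Y\in\Sf^{\perp_{>0}}$ and $k>0$. By \eqref{adj} and \eqref{dual},
$$H^{-k}(T\otimes Y^+)\cong\colim_i\Hom(C_i,Y[k])^+=0,$$
so $\Hom(T,Y^{++}[k])=0$. Thus $Y^{++}\in\V$.

To descend to $Y$ we use \cite[Theorem 6.1]{Sa}: over a unital ring, if the right class of a cotorsion pair is closed under direct limits, then it is definable, and so closed under pure submodules. The abelian category of dg $R$-modules is the category of unitary modules over a ring $\Lambda$ with enough idempotents. Let $\Lambda^1$ be obtained from $\Lambda$ by adjoining a unit. The functor $M\mapsto M\Lambda$ from $\Lambda^1$-modules to dg modules is exact, preserves direct limits, and is right adjoint to the exact inclusion. Choosing $T$ semifree, we get
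$$\Ext^1_{\Lambda^1}(T[-k],M)\cong\Hom_{\D(R)}(T,M\Lambda[k+1]).$$
Hence $\{M\mid M\Lambda\in\V\}$ is the $\Ext^1$-orthogonal of $\{T[-k]\mid k\geq0\}$. It is closed under direct limits, since direct limits of dg modules are homotopy colimits. The evaluation $Y\to Y^{++}$ is a pure monomorphism of unitary $\Lambda$-modules. So it is a direct limit of split monomorphisms, and is pure over $\Lambda^1$ as well. Therefore $Y\in\V$.
\end{proof}

\subsection{Hearts that are locally finitely generated}

\begin{proposition}\label{ML to t}
Let $\Sf$ be Mittag-Leffler and $\V=\Sf^{\perp_{>0}}$. Then $\B=\{N\mid N^+\in\V[1]\}$ is the coaisle of a homotopically smashing t-structure $(\A,\B)$ in $\D(R^{\op})$. Its heart $\G$ is locally finitely generated, and $\A^\vee=\V$.
\end{proposition}

\begin{proof}
By Lemma \ref{ML basic} and \eqref{dual},
\begin{equation}\label{B}
\B=\{N\mid\Hom(f^*,N[k])=0\text{ for all transition maps }f\text{ in }\Sf\text{ and all }k\leq0\}.
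\end{equation}
So $\B$ is definable. It is closed under extensions and negative shifts because $\V$ is suspended. This gives the t-structure, and $\A^\vee=\{Y\mid Y^+\in\B[1]\}=\{Y\mid Y^{++}\in\V\}=\V$.

Fix a telescope $(C_n)$ in $\Sf$, and let $D_n=C_n^*$, with transition maps $\varphi_n\colon D_{n+1}\to D_n$. By \eqref{B}, each $\varphi_n$ factors through $aD_n$. Let $\pi_n$ be the resulting composite $D_{n+1}\to aD_n\to hD_n$, so that $h(\pi_n)=h(\varphi_n)$. For $N\in\G$ and $u\colon D_n\to N$ we have two facts.
\begin{enumerate}
\item[(a)] If $h(u)=0$, then $u$ vanishes on $D_{n+1}$. Indeed, a map $aD_n\to N$ is determined by its image under $h$.
\item[(b)] If $u$ vanishes on $D_l$ for some $l>n$, then it vanishes on $D_{n+1}$. By \eqref{dual}, this is the first claim of Lemma \ref{ML basic} for the object $N^+\in\V$.
\end{enumerate}

Let $M_n$ be the image of $hD_{n+2}\to hD_n$. We claim that $M_n$ is finitely generated. For $l\geq n+2$, let $N$ be the cokernel of $hD_l\to hD_n$. The map $D_{n+1}\to N$ induced by $\pi_n$ vanishes on $D_{l+1}$ by (a), hence on $D_{n+2}$ by (b). Thus $M_n$ is the image of $hD_l\to hD_n$ for every $l\geq n+2$. Consequently the composite
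$$D_{n+3}\xrightarrow{\ \pi_{n+2}\ }hD_{n+2}\longrightarrow M_n$$
becomes an epimorphism under $h$. If $M_n$ is a directed union of subobjects, this composite factors through one of them, because $D_{n+3}$ is compact. That subobject is all of $M_n$, and the claim follows.

Now let $N\in\G$, let $(N_j)$ be the directed family of its finitely generated subobjects, and put $\overline N=\colim N/N_j$. Suppose that $\overline N\neq0$. Then $\overline N$ lies in $\B[1]$ but not in $\B$. By \eqref{B}, there are a telescope in $\Sf$ and a map $u\colon D_n\to\overline N$ that does not vanish on $D_{n+1}$. By compactness, $u$ lifts to $u'\colon D_n\to N/N_j$ for some $j$. The image of $M_n$ under $h(u')$ is finitely generated, and so is its preimage in $N$. Hence $h(u)$ vanishes on $M_n$. By (a), $u$ vanishes on $D_{n+3}$, and by (b) on $D_{n+1}$. This contradiction shows that $N=\bigcup N_j$.
\end{proof}

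The next proposition is the key step. A definable class is given by the vanishing of \emph{maps}, and we need to describe $\A^\vee$ by the vanishing of Hom-groups from \emph{objects}.

\begin{proposition}\label{t to objects}
Let $(\A,\B)$ be a homotopically smashing t-structure in $\D(R^{\op})$ whose heart is locally finitely generated. Then $\A^\vee=\Sigma^{\perp_{>0}}$ for a set $\Sigma$ of colimits of telescopes.
\end{proposition}

\begin{proof}
Let $u\colon D\to N$ be a map with $D$ compact and $N\in\A$. We make two observations.

(i) \emph{For every sufficiently large finitely generated subobject $M\subseteq hN$, the map $u$ factors through a map $N'\to N$ in $\A$ that induces an isomorphism $hN'\cong M$.} Indeed, $D\to N\to hN$ factors through every sufficiently large $M$, by compactness. Take $N'$ to be the fibre of $N\to hN/M$, which lies in $\A$ by Lemma \ref{hs}(3).

(ii) \emph{If $hN$ is finitely generated, then $u$ factors as $D\to N'\to D'\to N$, where $D'$ is compact, $N'\in\A$, the object $hN'$ is finitely generated, and $hN'\to hN$ is an epimorphism.} To see this, write $N=\colim D_i\cong\colim aD_i$ with $D_i$ compact. For large $i$, the map $u$ lifts to $aD_i$ and $h(aD_i)\to hN$ is an epimorphism. Put $D'=D_i$ and apply (i) to $D\to aD_i$, choosing $M$ large enough to map onto $hN$.

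Let $\varphi\colon D\to D_0$ be an $\A$-map. Using (i) once and then (ii) repeatedly, we obtain a sequence
$$\cdots\longrightarrow D_2\longrightarrow N_1\longrightarrow D_1\longrightarrow N_0\longrightarrow D_0$$
together with compatible maps from $D$ extending $\varphi$. Here the $D_n$ are compact, the $N_n$ lie in $\A$, and each $hN_{n+1}\to hN_n$ is an epimorphism. Put $X_\varphi=\colim D_n^*$. The compatible maps $D_n^*\to D^*$ show that
\begin{equation}\label{factor}
\varphi^*\colon D_0^*\to D^*\quad\text{factors through }X_\varphi.
\end{equation}
Let $\Sigma$ contain one object $X_\varphi$ for each $\A$-map $\varphi$, up to isomorphism.

Let $Y\in\A^\vee$. The tower $\Hom(D_n^*,Y[k])\cong H^k(Y\otimes D_n)$ is interleaved with the tower $H^k(Y\otimes N_n)$. The latter is zero for $k>0$, and has surjective maps for $k=0$ by Lemma \ref{hs}(3). So the Milnor sequence
$$0\longrightarrow{\lim}^1\Hom(D_n^*,Y[k-1])\longrightarrow\Hom(X_\varphi,Y[k])\longrightarrow\lim\Hom(D_n^*,Y[k])\longrightarrow0$$
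shows that $Y\in\Sigma^{\perp_{>0}}$.

Conversely, let $Y\in\Sigma^{\perp_{>0}}$. By \eqref{factor}, $H^k(Y\otimes\varphi)=0$ for every $\A$-map $\varphi$ and every $k>0$. Lemma \ref{hs}(1) then gives $H^k(Y\otimes N)=0$ for all $N\in\A$ and $k>0$.
\end{proof}

We can now classify partial silting objects. For $T\in\D(R)$, put
$$\B_T=\{N\in\D(R^{\op})\mid H^k(T\otimes N)=0\text{ for all }k\leq0\}.$$

\begin{theorem}\label{bijection}
Let $R$ be a dg ring. The assignment $T\mapsto({}^\perp\B_T,\B_T)$ is a bijection between
\begin{itemize}
\item equivalence classes of partial silting objects in $\D(R)$;
\item homotopically smashing t-structures $(\A,\B)$ in $\D(R^{\op})$ such that the heart is locally finitely generated and $\A^\vee$ generates $\D(R)$.
\end{itemize}
Under this bijection $T^{\perp_{>0}}=\A^\vee$. The classes that occur are precisely the classes $\Sf^{\perp_{>0}}$ which generate $\D(R)$, for $\Sf$ a Mittag-Leffler set of telescopes.
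\end{theorem}

\begin{proof}
By \eqref{adj}, $\B_T=\{N\mid N^+\in T^{\perp_{>0}}[1]\}$. Propositions \ref{T to ML} and \ref{ML to t} show that $({}^\perp\B_T,\B_T)$ is a homotopically smashing t-structure with locally finitely generated heart, and that $\A^\vee=T^{\perp_{>0}}$. By Proposition \ref{AMV}(1), the assignment is well defined and injective.

Let $(\A,\B)$ be as in the statement. Since $\A^\vee$ is cocomplete, Propositions \ref{t to objects} and \ref{AMV}(2) give a partial silting object $T$ with $T^{\perp_{>0}}=\A^\vee$. Then
$$\B_T=\{N\mid N^+\in\A^\vee[1]\}=\{N\mid N^{++}\in\B\}=\B$$
by Lemma \ref{hs}(2). The last assertion follows from Propositions \ref{T to ML} and \ref{ML to t}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Each of the three conditions says that $\Lc={}^\perp(\bigcap_n\V[n])$, where $\V$ is $T^{\perp_{>0}}$, $\Sf^{\perp_{>0}}$ or $\A^\vee$, respectively. By Theorem \ref{bijection}, the same classes $\V$ occur in the three cases.
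\end{proof}

\begin{remark}\label{generation}
We have $R\in\A^\vee$ exactly when the objects of $\A$ have no positive cohomology, and in that case $\A^\vee$ generates $\D(R)$ automatically. In general, if $\A^\vee$ generates, then $\bigcap_n\A[n]=0$, since an object $N$ of this intersection satisfies $\A^\vee\otimes N=0$. We do not know whether this nondegeneracy condition can replace the generation condition in Theorem A(3).
\end{remark}

\section{Smashing subcategories generated by partial silting objects}
We first recover the theorem of \cite{AMV} and treat flat ring epimorphisms. We then turn to commutative rings, where there is an obstruction to the existence of a partial silting generator. Over valuation domains this obstruction is the only one.

\subsection{Compact objects and flat ring epimorphisms}

\begin{example}\label{compact}
Suppose that $H^k(R)=0$ for $k\gg0$, and let $\Sigma$ be a set of compact objects. After shifting each member of $\Sigma$ we have $R\in\Sigma^{\perp_{>0}}$. Viewing $\Sigma$ as a set of constant telescopes, Theorem \ref{bijection} gives a partial silting object $T$ with $\Loc(T)=\Loc(\Sigma)$ and $R\in T^{\perp_{>0}}$. For non-positive $R$, this is \cite[Theorem 4.6]{AMV}.
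\end{example}

From now on, $R$ is an ordinary ring.

\begin{theorem}\label{flat}
Let $R\to Q$ be a ring epimorphism such that $Q$ is flat as a right $R$-module. Then the smashing subcategory $\Lc=\Ker(-\otimes Q)$ of $\D(R)$ is generated by a partial silting object $T$ with $R\in T^{\perp_{>0}}$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the fibre of $R\to Q$, viewed as a complex of bimodules. Since $Q\otimes Q\cong Q$, we have $\Lc^\perp=\Ker(-\otimes\Gamma)$. Likewise, $\Lc^\circ=\Ker(Q\otimes-)=\Loc(\Gamma)$ is a smashing subcategory of $\D(R^{\op})$, with coreflection $\Gamma\otimes-$.

By flatness, $\Lc^\circ$ consists of the complexes with cohomology in the class $\G$ of left modules $M$ with $Q\otimes M=0$, and $\G$ is closed under submodules. It follows that $\A=\Lc^\circ\cap\D^{\leq0}$ is an aisle, with truncation $N\mapsto\tau^{\leq0}(\Gamma\otimes N)$. Its coaisle $\{N\mid\Gamma\otimes N\in\D^{\geq1}\}$ is closed under directed colimits. Its heart is $\G$, which is locally finitely generated. Moreover $R\in\A^\vee$. Since $\Gamma[1]\in\A\subseteq\Loc(\Gamma)$, we have $\{Y\mid Y\otimes\A=0\}=\Lc^\perp$. Now apply Theorem \ref{bijection}.
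\end{proof}

Over commutative rings, flat epimorphisms even arise from partial silting modules \cite{St}. The following example shows that, for noncommutative rings, Theorem \ref{flat} reaches subcategories to which the theorem of \cite{AMV} does not apply.

\begin{example}\label{matrices}
Let $k$ be a field. Let $Q$ be the ring of matrices $(a_{ij})_{i,j\geq0}$ over $k$ for which there is an $n$ with $a_{ij}=0$ whenever $j>i+n$. Let $R\subset Q$ be the subring of lower triangular matrices with constant diagonal. It is local, with maximal ideal $\m$ the strictly lower triangular matrices. The shifts $x=\sum e_{i+1,i}\in R$ and $y=\sum e_{i,i+1}\in Q$ satisfy $yx=1$. For each $q\in Q$ we have $x^nq\in R$ for all large $n$.

\emph{The inclusion $R\to Q$ is an epimorphism.} For $q,q'\in Q$ and large $n$, we have in the underived tensor product
$$q\otimes_R q'=qy^nx^n\otimes_R q'=qy^n\otimes_R x^nq'=qq'\otimes_R1.$$

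\emph{The right $R$-module $Q$ is flat, of projective dimension at most one.} Put $u_n=x^{n+1}y^n\in R$, and consider the sequence $R\to R\to\cdots$ of left multiplications by $u_0,u_1,\dots$. As $y^{n+1}u_n=y^n$, the maps $r\mapsto y^nr$ induce a map from its direct limit to $Q$. This map is surjective because $q=y^n(x^nq)$. It is injective because $y^nr=0$ implies $u_nr=0$.

\emph{The subcategory $\Lc=\Ker(-\otimes Q)$ has no non-zero compact object.} Let $E$ be the right $Q$-module of finitely supported row vectors. Its first basis vector is killed by $\m$, so $R/\m$ embeds in $E$. If $P\neq0$ is a perfect complex, its top cohomology $H^b(P)$ is finitely generated, and so maps onto $R/\m$. Hence $\Hom(P,E[-b])\neq0$. As $E\in\Lc^\perp$, we conclude that $P\notin\Lc$.

Here a partial silting generator is explicit, namely the non-zero module $T=Q/R$; compare \cite{AS}. It generates $\Lc$ and has projective dimension at most one. A module lies in $T^{\perp_\Z}=\Lc^\perp$ if and only if it is a $Q$-module. Moreover, $\Ext^1_R(T,M)=0$ if and only if $M$ is a quotient of a $Q$-module. Indeed, vanishing makes $\Hom_R(Q,M)\to M$ surjective, and the converse holds because $\Ext^1_R(T,-)$ is right exact. The exact sequences
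$$0\longrightarrow\Ext^1_R(T,H^{n-1}Y)\longrightarrow\Hom(T,Y[n])\longrightarrow\Hom_R(T,H^nY)\longrightarrow0$$
now show that $Y\in T^{\perp_{>0}}$ if and only if $H^0Y$ is a quotient of a $Q$-module and $H^nY$ is a $Q$-module for all $n>0$. This class is cocomplete and contains $T$.
\end{example}

\subsection{Commutative rings}
Let $R$ be commutative. We write $k(\p)$ for the residue field at a prime $\p$. For a finitely generated ideal $I$, we write $K(I)$ for the Koszul complex on a finite generating set; thus $K(x)$ is the cone of multiplication by $x$ on $R$.

Localising subcategories of $\D(R)$ are tensor ideals. If $\Lc$ is smashing, then $\Lc^\perp=\{Y\mid\Lc\otimes Y=0\}$ and $\Lc=\Ker(-\otimes S)$, where $R\to S$ is the localisation of $R$; see \cite[Section 3.3]{HPS}. If $T$ is partial silting, then $T^{\perp_{>0}}$ is closed under tensoring with objects of $\D^{\leq0}$. Hence, for a commutative $R$-algebra $W$, the object $T\otimes W$ is partial silting in $\D(W)$: its class $(T\otimes W)^{\perp_{>0}}$ is the preimage of $T^{\perp_{>0}}$ under restriction.

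\begin{proposition}\label{Nakayama}
Let $R$ be commutative, let $T$ be partial silting, and put $\Lc=\Loc(T)$. If all residue fields of a commutative $R$-algebra $W$ lie in $\Lc^\perp$, then $W$ lies in $\Lc^\perp$.
\end{proposition}

\begin{proof}
Replacing $R$ by $W$ and $T$ by $T\otimes W$, we must show that $T\neq0$ implies $T\otimes k(\p)\neq0$ for some prime $\p$. Let $E=\End(T)$, choose $0\neq c\in H^n(T)$, and let $M$ be a simple quotient of the cyclic $E$-module $Ec$. Since $R$ maps to the centre of $E$, it acts on $M$ through the division ring $\End_E(M)$. So $M$ is a vector space over some $k(\p)$.

Suppose that $T\otimes k(\p)=0$, and choose a map $d\colon F_1\to F_0$ of free modules with cokernel $k(\p)$. The fibre of $T\otimes d$ is then $T\otimes\Ker d$, which lies in $T^{\perp_{>0}}$. Hence $T\otimes d$ has a section. The components of this section lie in $E$, so on $H^n$ it maps $Ec\otimes F_0$ into $Ec\otimes F_1$. It follows that $Ec\otimes d$ is surjective, and therefore so is $M\otimes d$. But the cokernel of $M\otimes d$ is $M\neq0$.
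\end{proof}

The theorem of \cite{AMV} has the following converse. Example \ref{matrices} shows that it needs commutativity, and Example \ref{discrete} that it needs the condition $R\in T^{\perp_{>0}}$.

\begin{theorem}\label{converse}
Let $R$ be a commutative ring. A localising subcategory $\Lc$ of $\D(R)$ is compactly generated if and only if $\Lc=\Loc(T)$ for a partial silting object $T$ with $R\in T^{\perp_{>0}}$.
\end{theorem}

\begin{proof}
One direction is Example \ref{compact}. For the other, put $\V=T^{\perp_{>0}}$, so that $\D^{\leq0}\subseteq\V$. Testing against injective modules shows that $H^n(T)=0$ for $n<0$. Let $Z=\{\p\mid T_\p\neq0\}$.

\emph{Step 1: $\p\in Z$ if and only if $k(\p)\notin\Lc^\perp$.} If $T_\p=0$, then clearly $k(\p)\in\Lc^\perp$. For the converse we localise, and assume that $R$ is local with residue field $k$ and that $T\neq0$. Then $\V\neq\D(R)$, so after shifting $T$ we have $R\in\V$ and $R\notin\V[1]$. By Proposition \ref{T to ML}, $\V=\Sf^{\perp_{>0}}$ for a Mittag-Leffler set $\Sf$. So there is a telescope $(C_n)$ in $\Sf$ for which the tower $\Hom(C_n,R)$ is Mittag-Leffler and not pro-zero.

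Represent each $C_n$ by a bounded complex of finitely generated projective modules. Its brutal truncation $\sigma^{\leq-1}C_{n}$ lies in $\V[1]$. By Lemma \ref{ML basic}, the map $C_{n-1}\to C_n$ therefore factors through $P_n=\sigma^{\geq0}C_n$. So we may replace $(C_n)$ by the interleaved telescope $(P_n)$. The modules $N_n=\Hom(P_n,R)$ are finitely generated, and $\Hom(P_n,k)\cong N_n/\m N_n$, where $\m$ is the maximal ideal. The tower $(N_n)$ is interleaved with a tower of surjections between non-zero finitely generated modules. By Nakayama's lemma, $\Hom(P_n,k)$ is not pro-zero. Thus $k\notin\V[1]$, and so $k\notin\Lc^\perp$.

\emph{Step 2: if $V(\mathfrak a)\subseteq Z$, then $K(I)\in\Lc$ for some finitely generated ideal $I\subseteq\mathfrak a$.} Let $\Gamma\to R\to S$ be the localisation triangle. As $\Gamma\otimes S=0$, exactly one of $\Gamma\otimes k(\p)$ and $S\otimes k(\p)$ vanishes. By Step 1, $Z=\{\p\mid S\otimes k(\p)=0\}$. This is also the set where the localisation map $k(\p)\to S\otimes k(\p)$ is zero. Write $R\to S$ as a directed colimit of maps $g_i\colon R\to D_i$ with $D_i$ perfect. The sets $Z_i=\{\p\mid g_i\otimes k(\p)=0\}$ are defined by rank conditions, so they are constructible. They form a directed family with union $Z$. By compactness of the constructible topology, $V(\mathfrak a)\subseteq Z_i$ for some $i$, and then $V(I)\subseteq Z_i$ for some finitely generated $I\subseteq\mathfrak a$.

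Thomason's nilpotence theorem \cite[Theorem 3.8]{Th} says that a map $g$ of perfect complexes which vanishes at all residue fields in the support of a perfect complex $K$ satisfies $g^{\otimes n}\otimes K=0$ for some $n$. Thus $g_i^{\otimes n}\otimes K(I)=0$. Since $R\to S$ factors through $g_i$, the maps $g_i\otimes S$ and $g_i^{\otimes n}\otimes S$ are split monomorphisms. Hence $K(I)\otimes S=0$.

\emph{Step 3.} Let $\Lc'\subseteq\Lc$ be generated by the compact objects in $\Lc$. In Step 2, the module $R/\mathfrak a$ is a summand of $K(I)\otimes R/\mathfrak a$, so it lies in $\Lc'$. Every module supported in $Z$ is a transfinite extension of such cyclic modules, and so lies in $\Lc'$ too. The cohomology of $T$ is supported in $Z$ and bounded below. Therefore $T\cong\colim\tau^{\leq n}T$ lies in $\Lc'$.
\end{proof}

\subsection{Valuation domains}
Let $R$ be a valuation domain. Its ideals are flat and totally ordered. If $\rr$ is a prime and $s\notin\rr$, then $s$ acts bijectively on $\rr$; in particular $\rr\subseteq s^nR$ for all $n$. A non-zero prime is \textbf{unbranched} if it is the union of the primes strictly contained in it, in which case it is idempotent. For an idempotent prime $\p$, the subcategory $\Loc(\p)=\Ker(-\otimes R/\p)$ is smashing, and $\Loc(\p)^\perp$ consists of the complexes whose cohomology is killed by $\p$.

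\begin{proposition}\label{unbranched}
If $\p$ is unbranched, then $\Loc(\p)$ is generated by a partial silting object.
\end{proposition}

\begin{proof}
Choose a limit ordinal $\kappa$ and a continuous, strictly increasing chain of primes $(\rr_\alpha)_{\alpha\leq\kappa}$ from $\rr_0=0$ to $\rr_\kappa=\p$. Below, $\lambda$ and $\mu$ denote ordinals less than $\kappa$ that are zero or limits. Put $J_\lambda=\rr_{\lambda+\omega}$ and $x_{\lambda,0}=0$, and choose $x_{\lambda,i}\in\rr_{\lambda+i}\setminus\rr_{\lambda+i-1}$ for $i\geq1$. When $\lambda$ is fixed we drop it from the notation. Then every power of $x_{i+1}$ divides $x_i$, and $J=\bigcup_ix_iR=J^2$.

For each $\lambda$ and each $i\geq0$, consider the telescope
$$C\xrightarrow{\ x_{i+1}\ }C\xrightarrow{\ x_{i+2}\ }C\longrightarrow\cdots,\qquad C=K(x_i)^*[i],$$
and let $\Sf$ be the set of all of them. On a module $H$, the tower of multiplications by $x_{i+1},x_{i+2},\dots$ is pro-zero if and only if $JH=0$, because $x_nx_{n+1}\cdots x_l$ divides $x_{n-1}$. Therefore $\V=\Sf^{\perp_{>0}}$ is given by
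\begin{equation}\label{V}
\V=\{Y\mid J_\lambda\, H^n(K(x_{\lambda,i})\otimes Y)=0\text{ for all }\lambda,\text{ all }i\geq0\text{ and all }n>-i\}.
\end{equation}
Since $K(0)=R\oplus R[1]$ and $\p=\bigcup_\lambda J_\lambda$, and each $J_\lambda$ is idempotent, it follows that $\Sf^{\perp_\Z}=\Loc(\p)^\perp$. By Theorem A, two things remain to be checked.

\emph{The set $\Sf$ is Mittag-Leffler.} Fix $\lambda$, $i$ and $Y\in\V$, and put $H=\Hom(C,Y)=H^{-i}(K(x_i)\otimes Y)$. The module $H/x_{i+1}H$ embeds in $H^{-i}(K(x_i)\otimes Y')$, where $Y'=K(x_{i+1})\otimes Y$. This last module is an extension of a submodule of $H^{-i+1}(Y')$ by a quotient of $H^{-i}(Y')$. By \eqref{V} it is killed by $J^2=J$. Thus $JH\subseteq x_{i+1}H$, and multiplying by $J$ gives $JH\subseteq x_{i+1}JH$. For $n>i$, the element $x_n\in J$ divides $x_{i+1}$, so $x_nH=JH=x_nJH$. Hence $x_nx_{n+1}H=x_nH$, as required.

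\emph{The class $\V$ generates $\D(R)$.} Let $\alpha<\kappa$, write $\alpha+1=\lambda+i$, and put $M=\rr_{\alpha+1}/\rr_\alpha$. We check the condition in \eqref{V} for $M[i]$ and each pair of indices $(\mu,j)$.
\begin{itemize}
\item If $j\leq i$, then $K(x_{\mu,j})\otimes M[i]$ has no cohomology in degrees above $-j$.
\item If $\mu<\lambda$, then $J_\mu\subseteq\rr_\alpha$ kills $M$.
\item If $j>i$ and $\mu\geq\lambda$, then $x_{\mu,j}\notin\rr_{\alpha+1}$ acts bijectively on $M$.
\end{itemize}
So $M[i]\in\V$. By transfinite induction, $\p\in\Loc(\V)$. Since also $R/\p\in\V$, we get $R\in\Loc(\V)$.
\end{proof}

We recall the classification of Bazzoni and \v{S}\v{t}ov\'i\v{c}ek \cite[Theorems 3.10 and 5.23]{BS}. An \textbf{interval} $[\p,\q]$ is the set of primes between $\p$ and $\q$, where $\p\subseteq\q$ are primes and $\p$ is idempotent. Every smashing subcategory $\Lc$ of $\D(R)$ equals $\Ker(-\otimes S)$ for a homological epimorphism of commutative rings $R\to S$. The localisations of $S$ at its maximal ideals are the rings $R_\q/\p$, where $[\p,\q]$ runs through a set $\I(\Lc)$ of pairwise disjoint intervals. With its natural total order, this set has the following properties.
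\begin{enumerate}
\item[(I1)] If a non-empty subset $\{[\p_\ell,\q_\ell]\}$ has no least element, then $\I(\Lc)$ has a member $[\p,\bigcap\q_\ell]$. If it has no greatest element, then $\I(\Lc)$ has a member $[\bigcup\p_\ell,\q]$.
\item[(I2)] For any members $I<I'$ there are consecutive members $I_1<I_2$ with $I\leq I_1$ and $I_2\leq I'$.
\end{enumerate}

\begin{theorem}\label{valuation}
Let $R$ be a valuation domain. A smashing subcategory $\Lc$ of $\D(R)$ is generated by a partial silting object if and only if, for every $[\p,\q]\in\I(\Lc)$, the prime $\p$ is zero or unbranched.
\end{theorem}

\begin{proof}
Let $\p$ be an idempotent prime or $R$ itself, let $x\in\p$, and let $[\p',\q']$ be an interval. We first note that
\begin{equation}\label{test}
\p\otimes K(x)\otimes R_{\q'}/\p'=0\quad\Longleftrightarrow\quad\p\subseteq\p'\ \text{ or }\ x\notin\q'.
\end{equation}
The implication from right to left is clear. If $\p\not\subseteq\p'$ and $x\in\q'$, then $H^0$ is the quotient of $\p R_{\q'}$ by the sum of the proper submodules $\p\p'R_{\q'}$ and $x\p R_{\q'}$. It is non-zero because these submodules are comparable.

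Suppose that $[\p,\q]\in\I(\Lc)$ and that $\p$ is neither zero nor unbranched. Choose $t\in\p$ outside all smaller primes. By \eqref{test}, $\p\otimes K(t)\otimes S$ vanishes at every maximal ideal of $S$, so $\p\otimes K(t)\in\Lc$. For $W=R_\p/tR_\p$ we have $H^0(\p\otimes K(t)\otimes W)\cong\p/t\p\neq0$, and hence $W\notin\Lc^\perp$. But the only residue field of $W$ is $k(\p)$, which is a module over $R_\q/\p$ and so lies in $\Lc^\perp$. By Proposition \ref{Nakayama}, $\Lc$ has no partial silting generator.

Conversely, assume the condition on $\I=\I(\Lc)$. Call a pair $\gamma=(\q,\p)$ with $\q\subsetneq\p\neq0$ a \emph{gap} if $\q$ is the empty set or a right endpoint in $\I$, if $\p$ is $R$ or a left endpoint in $\I$, and if no member of $\I$ lies strictly between $\q$ and $\p$. Put
$$\Lc_\gamma=\Loc(\p\otimes K(x)\mid x\in\p\setminus\q).$$
Let $T_\p$ be a partial silting generator of $\Loc(\p)$, taken from Proposition \ref{unbranched} or equal to $R$ if $\p=R$. For $\Sigma=\{T_\p\otimes K(x)^*\mid x\in\p\setminus\q\}$, the class
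$$\Sigma^{\perp_{>0}}=\{Y\mid K(x)\otimes Y\in T_\p^{\perp_{>0}}\text{ for all }x\in\p\setminus\q\}$$
is cocomplete and contains $T_\p^{\perp_{>0}}$. By Proposition \ref{AMV}, $\Lc_\gamma=\Loc(\Sigma)$ has a partial silting generator $T_\gamma$.

Given distinct gaps $\gamma=(\q,\p)$ and $\gamma'=(\q',\p')$, we may assume $\p\subseteq\q'$. Every $x'\notin\q'$ then acts bijectively on $\p$, so $\Lc_\gamma\otimes\Lc_{\gamma'}=0$. Thus each of the two subcategories lies in the right orthogonal of the other. It follows that $T=\bigoplus_\gamma T_\gamma$ is partial silting. Put $\Lc'=\Loc(T)$. By \eqref{test}, $\Lc'\subseteq\Lc$.

For the reverse inclusion, let $[\p',\q']\in\I(\Lc')$. By \eqref{test}, there is no gap $(\q,\p)$ with $\p'\subsetneq\p$ and $\q\subsetneq\q'$. By (I1), a prime lying in no member of $\I$ lies strictly inside a gap: among the members below it, if any, there is a greatest one, and among those above it, if any, there is a least one. Hence each of $\p'$ and $\q'$ lies in a member of $\I$, and by (I2) they lie in the same one. So $R_{\q'}/\p'$ is an $S$-module, and it lies in $\Lc^\perp$. If $R\to S'$ is the epimorphism attached to $\Lc'$, we have shown that, for $X\in\Lc$, the complex $X\otimes S'$ vanishes at every maximal ideal of $S'$. Therefore $\Lc\subseteq\Lc'$.
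\end{proof}

Since $\I(\Loc(\p))=\{[\p,\m]\}$ for an idempotent prime $\p$, where $\m$ is the maximal ideal, we obtain the last part of Theorem B.

\begin{corollary}
Over a valuation domain, every smashing subcategory is generated by a partial silting object if and only if every non-zero idempotent prime is unbranched.
\end{corollary}

By comparison, every smashing subcategory is compactly generated if and only if there is no non-zero idempotent prime at all \cite[Theorem 7.2]{BS}.

\begin{example}\label{discrete}
Suppose that the maximal ideal $\m$ of a valuation domain $R$ is non-zero and idempotent. The smashing subcategory $\Loc(\m)$ has no non-zero compact object, by Nakayama's lemma. It admits a nondegenerate t-structure; see \cite[Example 4.7]{AMV}. Whether it has a silting object depends on $R$.

If $R$ has rank one, as in Keller's example \cite{Ke}, then $\m$ is not unbranched, and $\Loc(\m)$ has no silting object. If the value group is the lexicographic sum $\bigoplus_{n\geq1}\Z$, with the first coordinate most significant, then the primes form a chain $0\subset\p_1\subset\p_2\subset\cdots$ together with its union $\m$. Now $\Loc(\m)$ has a silting object, and so does every other smashing subcategory of $\D(R)$.
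\end{example}

A silting object $T$ is \textbf{of finite type} if $T^{\perp_{>0}}=\Sigma^{\perp_{>0}}$ for a set $\Sigma$ of compact objects. By Theorem \ref{bijection} and Proposition \ref{t to objects}, one can always take for $\Sigma$ a set of countable colimits of compact objects. Our last example shows that this cannot be improved to finite type.

\begin{example}
Let $\p$ be an unbranched prime of a valuation domain $R$, and add the constant telescope $R$ to the set $\Sf$ from the proof of Proposition \ref{unbranched}. The new set is Mittag-Leffler, and its class is $\V'=\V\cap\D^{\leq0}$. This class still contains $R/\p$ and the objects $(\rr_{\alpha+1}/\rr_\alpha)[i]$ used there, so it generates $\D(R)$. As $\bigcap_n\V'[n]=0$, Theorem \ref{bijection} gives a silting object $T$ in $\D(R)$ with $T^{\perp_{>0}}=\V'$.

Suppose that $\V'=\Sigma^{\perp_{>0}}$ for a set $\Sigma$ of perfect complexes, which we may take to be minimal. Since $R/\m\in\V'$, each of them is concentrated in degrees $\geq0$, and so $R\in\V'$. This contradicts \eqref{V}, because $J_0$ does not kill $H^0(K(x_{0,1}))=R/x_{0,1}R$. Hence $T$ is not of finite type.
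\end{example}

\begin{thebibliography}{AMV2}
\bibitem[AH]{AH} L. Angeleri H\"ugel, M. Hrbek, \emph{Parametrizing torsion pairs in derived categories}, Represent. Theory 25 (2021); arXiv:1910.11589.
\bibitem[AMV]{AMV} L. Angeleri H\"ugel, F. Marks, J. Vit\'oria, \emph{Partial silting objects and smashing subcategories}, Math. Z. 296 (2020); arXiv:1902.05817.
\bibitem[AMV2]{AMV2} L. Angeleri H\"ugel, F. Marks, J. Vit\'oria, \emph{Torsion pairs in silting theory}, Pacific J. Math. 291 (2017).
\bibitem[AS]{AS} L. Angeleri H\"ugel, J. S\'anchez, \emph{Tilting modules arising from ring epimorphisms}, Algebr. Represent. Theory 14 (2011).
\bibitem[BHe]{BHe} S. Bazzoni, D. Herbera, \emph{One dimensional tilting modules are of finite type}, Algebr. Represent. Theory 11 (2008).
\bibitem[BHr]{BHr} S. Bazzoni, M. Hrbek, \emph{Definable coaisles over rings of weak global dimension at most one}, Publ. Mat. 65 (2021).
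\bibitem[B\v{S}]{BS} S. Bazzoni, J. \v{S}\v{t}ov\'i\v{c}ek, \emph{Smashing localizations of rings of weak global dimension at most one}, Adv. Math. 305 (2017).
\bibitem[Bo]{Bo} M. V. Bondarko, \emph{On torsion pairs, (well generated) weight structures, adjacent t-structures, and related (co)homological functors}, arXiv:1611.00754.
\bibitem[HPS]{HPS} M. Hovey, J. H. Palmieri, N. P. Strickland, \emph{Axiomatic stable homotopy theory}, Mem. Amer. Math. Soc. 128 (1997).
\bibitem[Ke]{Ke} B. Keller, \emph{A remark on the generalized smashing conjecture}, Manuscripta Math. 84 (1994).
\bibitem[Kr]{Kr} H. Krause, \emph{Smashing subcategories and the telescope conjecture -- an algebraic approach}, Invent. Math. 139 (2000).
\bibitem[La]{La} R. Laking, \emph{Purity in compactly generated derivators and t-structures with Grothendieck hearts}, Math. Z. 295 (2020).
\bibitem[Lu]{Lu} J. Lurie, \emph{Higher Algebra}, 2017.
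\bibitem[MV]{MV} F. Marks, J. Vit\'oria, \emph{Silting and cosilting classes in derived categories}, J. Algebra 501 (2018).
\bibitem[RS]{RS} S. Ragimov, T. M. Schlank, \emph{The $\infty$-categorical reflection theorem and applications}, arXiv:2207.09244.
\bibitem[S\v{S}1]{SS1} M. Saor\'in, J. \v{S}\v{t}ov\'i\v{c}ek, \emph{On exact categories and applications to triangulated adjoints and model structures}, Adv. Math. 228 (2011).
\bibitem[S\v{S}2]{SS2} M. Saor\'in, J. \v{S}\v{t}ov\'i\v{c}ek, \emph{t-Structures with Grothendieck hearts via functor categories}, Selecta Math. 29 (2023).
\bibitem[S\v{S}V]{SSV} M. Saor\'in, J. \v{S}\v{t}ov\'i\v{c}ek, S. Virili, \emph{t-Structures on stable derivators and Grothendieck hearts}, Adv. Math. 429 (2023).
\bibitem[\v{S}a]{Sa} J. \v{S}aroch, \emph{Approximations and Mittag-Leffler conditions: the tools}, Israel J. Math. 226 (2018); arXiv:1612.01138.
\bibitem[\v{S}\v{S}]{SaS} J. \v{S}aroch, J. \v{S}\v{t}ov\'i\v{c}ek, \emph{The countable Telescope Conjecture for module categories}, Adv. Math. 219 (2008).
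\bibitem[\v{S}t]{St} J. \v{S}\v{t}ov\'i\v{c}ek, \emph{Flat epimorphisms and silting epimorphisms coincide for commutative rings}, arXiv:2510.03440.
\bibitem[\v{S}P]{SP} J. \v{S}\v{t}ov\'i\v{c}ek, D. Posp\'i\v{s}il, \emph{On compactly generated torsion pairs and the classification of co-t-structures for commutative noetherian rings}, Trans. Amer. Math. Soc. 368 (2016).
\bibitem[Th]{Th} R. W. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. 105 (1997).
\end{thebibliography}
\end{document}
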